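\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pf}{\medskip\noindent{\it Proof}: }
\newcommand{\qed}{\mbox{$\quad\blacksquare$}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}\,\,}

\begin{document}

\begin{center}
{\large\bf Sharp Deficiency Bounds for Subharmonic Functions\\
of Large Order in Space}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}\noindent
{\bf Abstract.} Among subharmonic functions in $\R^m$, $m\ge3$, whose order
is large and stays away from the integers, the Nevanlinna deficiency is shown
to be greatest for the homogeneous function with Riesz mass on a ray. The
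best constant is thus found exactly for a set of orders of density one. It is
also found asymptotically as the order tends to infinity through arbitrary
nonintegral values. If the mass lies on a proper subspace and the order is
finite and greater than $2$, the deficiency is proved to be positive. The
number $2$ is sharp.
\end{quotation}

\section{Introduction.}

Let $\Sigma$ be the unit sphere of $\R^m$ $(m\ge3)$, fix $e\in\Sigma$ and put
$\nu=(m-2)/2$. For $u$ subharmonic and unbounded above in $\R^m$, let $N(r,u)$
and $T(r,u)$ be the means of $u(r\xi)$ and $u^+(r\xi)$ over $\xi\in\Sigma$.
The order and the deficiency of $u$ are
\[
\rho=\limsup_{r\to\infty}\frac{\log T(r,u)}{\log r},\qquad
\delta(u)=1-\limsup_{r\to\infty}\frac{N(r,u)}{T(r,u)}.
\]
Assume $0<\rho<\infty$ and write $\rho=q+\alpha$, with $q$ an integer and
$0\le\alpha<1$. In terms of Gegenbauer polynomials, define the modified
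Newtonian kernel
\begin{equation}
k_q(s,c)=k_q^\nu(s,c)=-(1-2sc+s^2)^{-\nu}+\sum_{j=0}^q s^jC_j^\nu(c).
\end{equation}
Removing the Riesz mass in the unit ball and adding a constant changes
neither $\rho$ nor $\delta(u)$. We then have (\cite{HK}, Chapter 4)
\begin{equation}\label{rep}
u(r\xi)=\int_{|z|\ge1}k_q\bigl(r/|z|,\ \xi\cdot z/|z|\bigr)\,d\mu(z)+P(r\xi).
\end{equation}
Here $|z|^{2\nu}d\mu$ is the Riesz measure and $P$ is a harmonic polynomial of
degree at most $q$, with $P(0)=0$. When $\alpha\ne0$ the function
\begin{equation}
U_\rho(r\xi)=r^\rho\int_0^\infty k_q(s,\xi\cdot e)\,s^{-\rho-1}\,ds
\end{equation}
is subharmonic of order $\rho$ and has all its mass on a ray.

For $\rho<1$ it is known that $\delta(u)\le\delta(U_\rho)$ (\cite{HK},
Chapter 4). Problem 3.13 of Hayman's collection \cite{HL} asks two questions.
What is the sharp upper bound for $\delta(u)$ when $\rho>1$? And is there a
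positive lower bound when the mass lies on a lower dimensional subspace $S$ and
$\rho$ exceeds some $\rho_0(S)$?

In the plane the first question goes back to Nevanlinna \cite{Nev}. It was
answered for $\rho<1$ by Edrei and Fuchs \cite{EF} and for zeros on a ray by
Hellerstein and Williamson \cite{HW}. Miles and Shea \cite{MS} solved the
related problem with $T$ replaced by the $L^2$ mean. The closest work in space
is that of Rao and Shea \cite{RS}, who solved the $L^2$ problem for $m\le4$.
This gives bounds for $\delta(u)$, but a constant factor is lost in passing
from $L^2$ to $L^1$. On the second question, see \cite{EFH} and \cite{HS} for
the plane and \cite{RS} for a ray in space.

In Theorem \ref{main} we prove that, for each $m\ge3$ and $\varepsilon>0$,
\begin{equation}\label{sharp}
\delta(u)\le\delta(U_\rho)\quad\text{if}\quad
\rho\ge\rho_1(m,\varepsilon)\quad\text{and}\quad
\varepsilon\le\alpha\le1-\varepsilon .
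\end{equation}
No assumption is made on the position or regularity of the mass. Let
$J(a)=\int_{-\pi/2}^{\pi/2}\cos^ax\,dx$. Corollary \ref{asym} shows that, as
$\rho\to\infty$ through all nonintegral values,
\begin{equation}\label{const}
\inf_u\,\bigl(1-\delta(u)\bigr)\sim1-\delta(U_\rho)\sim
2^\nu\,\Gamma(\nu+1)\,\frac{J(2\nu)}{J(\nu)}\,
\frac{|\sin\pi\rho|}{\rho^{m/2}},
\end{equation}
the infimum being over functions of order $\rho$. The first question is not
answered in full: we do not obtain the exact constant for small $\rho>1$, nor
for $\rho$ very near an integer.

The difficulty is that $k_q$ oscillates, so that masses at different distances
partly cancel even when they lie on one ray. The kernel is estimated in the
second section, using an integral formula of Siegel and Talvila \cite{ST1},
\cite{ST2}. The third section shows that the ray is locally extremal. In the
fourth we let $\rho\to\infty$, group the mass about countably many axes and
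show that there is a definite loss when more than one direction is used. These
results are combined in the fifth section.

The final section is independent of the others. It answers the second
question, with the best possible value $\rho_0(S)=2$.

\section{Estimates of the modified kernel.}

Until the end of Section 5, $\rho$ is large and nonintegral. Write
$\xi=e\sin x+\omega\cos x$, where $|x|\le\pi/2$ and $\omega$ is a unit vector
orthogonal to $e$. The angle between $\xi$ and $e$ is $\theta=\pi/2-x$. Let
$d\omega$ be the invariant probability measure and put
\[
d\Omega=\frac{\cos^{2\nu}x}{J(\nu)}\,dx\,d\omega,\qquad
w=\cos^{-\nu}x,\qquad W(x)=\frac{\cos^\nu x}{J(\nu)} .
\]
Then $d\Omega$ is rotation invariant and $w\,d\Omega=W\,dx\,d\omega$ has mass
$1$. The norm of $L^1(d\Omega)$ is written $\|\cdot\|$. Normalise the kernel by
\[
G(\tau,c)=\frac{\Gamma(\nu)\sin\pi\alpha}{2^{2-\nu}\rho^{\nu-1}}\,
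e^{-\rho\tau}k_q(e^\tau,c),\qquad
v_y(\xi)=\int_\R G(\tau,\xi\cdot y)\,d\tau\quad(y\in\Sigma).
\]
Thus $v_e$ is a positive multiple of $U_\rho$ on $\Sigma$. Define
\[
p(\zeta)=\frac{\sin\pi\alpha}{\pi}\,\frac{e^{(1-\alpha)\zeta}}{1+e^\zeta},
\qquad
K_i(\zeta)=\frac{\sin(\pi\beta_i/2)}{\pi}\,
\frac{e^{(1-\beta_i)\zeta}}{\cosh\zeta}\quad(i=1,2),
\]
where $\beta_1=\alpha$ and $\beta_2=1+\alpha$. On $\R$ these are probability
densities. With $c_1=\cos(\pi\alpha/2)$ and $c_2=\sin(\pi\alpha/2)$, let
\begin{equation}\label{gpm}
g_\pm(\tau,x)=e^{-i\pi\alpha/2}\bigl[c_1K_1(\tau+ix)\pm ic_2K_2(\tau+ix)\bigr].
\end{equation}
Then $g:=g_+$ equals $p(\tau+i(x+\pi/2))$ and $\int g\,d\tau=1$. Finally, put
\[
\psi=(\rho+\nu)x+\tfrac{\pi}{2}(\alpha-q),\qquad
w_\rho=(\sin\theta+1/\rho)^{-\nu},\qquad d=\min(1,|\tau|+\theta).
\]

\begin{lem}\label{ker}
As $\rho\to\infty$ the following hold uniformly in $\tau$ and $\alpha$.
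\begin{itemize}
\item[(i)] $|G(\tau,\cos\theta)|\le
Cp(\tau)\,w_\rho\,d^{-1}\bigl(1+(\rho d)^{-1}\bigr)^{2\nu-1}$.
\item[(ii)] Locally uniformly in $0<\theta<\pi$,
\[
G(\tau,\pm\cos\theta)=(\pm1)^q\,\tfrac{\pi}{2}\,w\re(g_\pm e^{i\psi})+o(p(\tau)).
\]
\item[(iii)] Let the pole $e$ move along a great circle with speed $1/\rho$.
The first two derivatives of $G(\tau,\xi\cdot e)$ are $O(p\,w_\rho/d)$ wherever
$\rho d$ is bounded below. In (ii) they are found, with error $o(p)$, by
differentiating only $e^{i\psi}$.
\end{itemize}
\end{lem}

\pf Let $c=\cos\theta$ and $X(s)=|1-se^{i\theta}|$. By \cite{ST1}, Theorem 5.1
(see also \cite{ST2}, \S2),
\begin{equation}\label{int}
k_q(s,c)=-X(s)^{-2\nu}\int_0^sX(\zeta)^{2\nu-2}
\bigl[(q+1)C^\nu_{q+1}(c)-(q+2\nu)C_q^\nu(c)\zeta\bigr]\zeta^q\,d\zeta .
\end{equation}
As in \cite{ST2}, use (\cite{Sz}, 4.7.27)
\begin{equation}\label{rec}
(j+1)C_{j+1}^\nu(c)=(j+2\nu)\,c\,C_j^\nu(c)-2\nu(1-c^2)C_{j-1}^{\nu+1}(c).
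\end{equation}
We also have (\cite{Sz}, \S7.33)
\begin{equation}\label{geg}
|C_j^\nu(\cos\theta)|\le Cj^{\nu-1}(\sin\theta+1/j)^{-\nu}.
\end{equation}
Since $|c-\zeta|$ and $\sin\theta$ are at most $X(\zeta)$, the bracket in
\eqref{int} is $O(\rho^\nu w_\rho X(\zeta))$. Now $X(\zeta)\le X(s)+s-\zeta$
and $2\nu\ge1$, so
\[
|k_q|\le C\rho^{\nu-1}w_\rho\,\frac{s^{q+1}}{X(s)}
\Bigl(1+\frac{s}{\rho X(s)}\Bigr)^{2\nu-1}.
\]
This is (i), because $X(e^\tau)\asymp(1+e^\tau)d$.

For $\theta$ in a compact subset of $(0,\pi)$ we have $X(\zeta)\asymp1+\zeta$,
and an integration by parts in \eqref{int} gives
\[
k_q=-s^{q+1}X(s)^{-2}\bigl[C_{q+1}^\nu(c)-sC_q^\nu(c)+O(\rho^{\nu-2}(1+s))\bigr].
\]
Darboux's formula (\cite{Sz}, \S8.21) turns this into
\[
k_q=-\frac{2^{1-\nu}\rho^{\nu-1}s^{q+1}}{\Gamma(\nu)\sin^\nu\theta}
\left[\re\frac{e^{i(q+1)\theta+i\nu(\theta-\pi/2)}}{1-se^{i\theta}}
+\frac{o(1)}{1+s}\right].
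\]
This is (ii) with the upper sign. For the lower sign replace $x$ by $-x$.
For (iii), use $\partial_ck_q^\nu=2\nu s\,k_{q-1}^{\nu+1}$ and apply the
estimates just proved with $\nu+1$ and $\nu+2$. The first two derivatives of
$\xi\cdot e$ are at most $\rho^{-1}\sin\theta$ and $\rho^{-2}$ in modulus. \qed

\medskip
Integrating (i) gives
\begin{equation}\label{ui}
\int_{\sin\theta\le a}|G(\tau,\cos\theta)|\,d\Omega\le Cp(\tau)(a+1/\rho)^\nu .
\end{equation}
Hence $G/p$ is uniformly integrable and (ii) holds in norm. In particular,
$v_e=\frac\pi2w\cos\psi+o(1)$ and $\|v_e\|\to1$. The mean of $k_q(s,\xi\cdot e)$
is $(1-s^{-2\nu})^+$, so $\int G\,d\Omega=o(p)$. If $e$ is replaced by
$e+a/\rho+O(\rho^{-2})$, with $a\perp e$ bounded, the main term in (ii) changes
only in that $\psi$ becomes $\psi+a\cdot\omega$.

For a positive measure $\eta$ on $\R\times\Sigma$ define
\[
v(t)=\int G(t-s,\xi\cdot y)\,d\eta(s,y),\qquad
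V(t)=\frac{\int v(t)^+d\Omega}{\int v_e^+\,d\Omega},\qquad
N(t)=\frac{\int v(t)\,d\Omega}{\int v_e\,d\Omega}.
\]
Let $\bar\eta$ be the projection of $\eta$ on $\R$. Then $N$ is the convolution
of $\bar\eta$ with the probability density proportional to
$e^{-\rho\tau}(1-e^{-2\nu\tau})^+$. Therefore
\[
DN=\bar\eta,\qquad\text{where}\quad
D=\frac{(\partial_t+\rho)(\partial_t+\rho+2\nu)}{\rho(\rho+2\nu)} .
\]
The next two lemmas are a form of the method of P\'olya peaks (cf.\ \cite{EF},
\cite{HW}).

\begin{lem}\label{peak}
Let $u$ have order $\rho$ and put $\kappa=(1-\delta(u))/(1-\delta(U_\rho))$.
There is a measure $\eta$ for which $N\le\kappa V$ and $V\le V(0)=1$ on $\R$.
\end{lem}

\pf Let $f(t)=\log T(e^t,u)-\rho t$, so that $\limsup f(t)/t=0$. Maximise
$f(t)-\epsilon|t-a|$ over $t\ge0$, where $a$ is large and $|f(a)|/a$ is much
smaller than $\epsilon$. This gives $t_k\to\infty$ and $\epsilon_k\to0$ with
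$f(t_k)=o(t_k)$ and $f(t)\le f(t_k)+\epsilon_k|t-t_k|$ for $t\ge0$. In
\eqref{rep} put $r=e^{t_k+t}$ and $z=e^{t_k+s}y$. After multiplication by
$e^{-\rho t}\int v_e^+d\Omega\,/\,T(e^{t_k},u)$ the polynomial tends to $0$ and
the integral has the form $v(t)$, for a measure $\eta_k$. Since $N(r,u)\le
T(r,u)$, we have $\bar\eta_k([t,t+1])\le C_\rho e^{\epsilon_k|t|}$. The map
$(\tau,y)\mapsto G(\tau,\xi\cdot y)$ is continuous into $L^1(d\Omega)$ and its
norm decays exponentially in $|\tau|$. So any vague limit of the $\eta_k$ will
do. \qed

\medskip
For measurable $\sigma:\Sigma\to[-1,1]$ let
\[
\Phi_\sigma(\tau)=\max_{y\in\Sigma}\int(1+\sigma)\,G(\tau,\xi\cdot y)\,d\Omega
\Big/\int(|v_e|+v_e)\,d\Omega .
\]
When $\sigma=\sgn v(t)$ we write $\Phi_t$.

\begin{lem}\label{maxp}
Let $\eta$ be as in Lemma \ref{peak}. If $N\le F$, where $F$ is smooth and
$p*(|F|+|F'|+|F''|)$ is finite, then $V(t)\le(\Phi_t*DF)(t)$.
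\end{lem}

\pf The function $z\mapsto|z|^{-2\nu}k_q(1/|z|,\xi\cdot z/|z|)$ is subharmonic
for $z\ne0$. Integrate it against $1+\sigma\ge0$ and take the maximum over
rotations of $z$. This shows that $|z|^{-\rho-2\nu}\Phi_t(-\log|z|)$ is
subharmonic, i.e., $D\Phi_t$ is a positive measure. Since $|\Phi_t|\le Cp$, its
mass on $[k,k+1]$ is at most $C_\rho p(k)$ and we may integrate by parts. At the
point $t$,
\[
V\le\Phi_t*\bar\eta=D\Phi_t*N\le D\Phi_t*F=\Phi_t*DF.\qed
\]

\section{Mass near a ray.}

In this section and the next, $\rho\to\infty$ along a sequence on which $\alpha$
has a limit in $(0,1)$. Constants may depend on $m$ and on this limit, and we
pass freely to subsequences. Define
\[
\lambda_i(\tau)=\int K_i(\tau+ix)W\,dx,\qquad
\lambda=c_1^2\lambda_1+c_2^2\lambda_2=\int\re g\;W\,dx .
\]
These functions are real and have integral $1$. Let
$\jmath(a)=\int e^{ia\cdot\omega}d\omega$. It is real and, because $m\ge3$,
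$\sup_{|a|\ge r}|\jmath(a)|<1$ for each $r>0$.

\begin{lem}\label{gap}
We have $\lambda_i\asymp K_i$ and $\lambda\asymp p$ on $\R$. There is $c>0$ such
that, for real $a\in L^2(\lambda\,d\tau)$ with $\int a\lambda\,d\tau=0$,
\begin{equation}\label{gapi}
\int\Bigl|\int g(\tau,x)a(\tau)\,d\tau\Bigr|^2W\,dx\le(1-c)\int a^2\lambda\,d\tau .
\end{equation}
\end{lem}

\pf The weight $W$ is a mixture of uniform densities on intervals $[-b,b]$ with
$b<\pi/2$. For such $b$,
\[
\int_{-b}^b\frac{dx}{\cosh(\tau+ix)\cosh(\tau'-ix)}
=2\,\frac{\arctan(\tanh\tau\tan b)+\arctan(\tanh\tau'\tan b)}{\sinh(\tau+\tau')}>0 .
\]
Hence $B_i(\tau,\tau')=\int K_i(\tau+ix)K_i(\tau'-ix)W\,dx$ is positive, and so
is $\lambda_i=\int B_i\,d\tau'$. At $\pm\infty$ the ratio $\lambda_i/K_i$ tends
to $\int W\cos\beta x\,dx$, with $\beta=\beta_i$ or $2-\beta_i$. This is
positive since $0<\beta<2$, and the first assertion follows.

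By \eqref{gpm} and symmetry in $x$,
$B:=\re\int g(\tau,x)\overline{g(\tau',x)}W\,dx$ equals $c_1^2B_1+c_2^2B_2$. The
left side of \eqref{gapi} is therefore
\[
\int a^2\lambda\,d\tau-\frac12\iint B(\tau,\tau')\,(a(\tau)-a(\tau'))^2\,d\tau\,d\tau',
\]
which is less than $\int a^2\lambda$ unless $a$ is constant. The operator
$a\mapsto\int ga\,d\tau$ is Hilbert--Schmidt, since $|g|\le Cp/d$ gives
$\iint|g|^2\lambda^{-1}W\le C\int_0^\pi\theta^{\nu-1}d\theta$. Its norm on the
functions of mean zero is attained, and so is less than $1$. This norm depends
continuously on $\alpha$. \qed

\medskip
Call points $e_j\in\Sigma$, depending on $\rho$, {\it separated axes} if they
converge and $\rho|e_j\pm e_k|\to\infty$ for $j\ne k$. Changing signs, we may
assume that no two limits are antipodal. A subscript $j$ on $x$, $w$ or $\psi$
refers to coordinates with pole $e_j$.

\begin{lem}\label{osc}
For finitely many separated axes, $\exp(i\sum l_j\psi_j)\to0$ weakly whenever
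$\sum l_j\ne0$. Also, $\exp(i\psi_j-i\psi_k)\to0$ weakly for $j\ne k$.
\end{lem}

\pf Away from the limiting poles, $\sum l_jx_j$ converges in $C^2$ to an
analytic function. The coefficients belonging to some limiting pole have
nonzero sum. The limit has a conical singularity there, so it is not constant
and its gradient vanishes only on a null set. Now integrate by parts. The same
argument applies to $x_j-x_k$ if the two limits differ. If they agree, then
$(x_j-x_k)/|e_j-e_k|$ converges in the same way to the nonconstant function
$b\cdot\omega$, where $|b|=1$, while $\rho|e_j-e_k|\to\infty$. \qed

\begin{prop}\label{local}
Suppose $|\sigma|\le1$ and $\int\sigma v_e\,d\Omega\to1$. Then
$\Phi_\sigma=\lambda+o(p)$ uniformly on $\R$, and $\int\Phi_\sigma\,d\tau\le1$
for all large $\rho$.
\end{prop}

\pf Let $H(\tau,y)=\int\sigma\,G(\tau,\xi\cdot y)\,d\Omega$.

\step{I} We locate the maximum of $H$ in $y$. The hypothesis gives
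$\sigma-\sgn\cos\psi\to0$ in measure. Consider any sequence $(\tau,y)$. If $y$
and $e$ are separated, expand $\sgn\cos\psi$ in a Fourier series. Lemmas
\ref{ker} and \ref{osc} then give $H=o(p)$. Otherwise
$y=\pm(e+a/\rho+O(\rho^{-2}))$ with $a$ bounded, and
\[
H=(\pm1)^q\,(c_1^2\lambda_1\pm c_2^2\lambda_2)\,\jmath(a)+o(p).
\]
So $\Phi_\sigma=\lambda+o(p)$, and every maximum point is within $o(1/\rho)$ of
$e$ or $-e$, uniformly in $\tau$.

To exclude $-e$, note that the part of $k_q(s,c)$ which is odd in $c$ is
unchanged when $q$ is replaced by $q+1$ ($q$ odd) or by $q-1$ ($q$ even). The
estimates for $k_q$ in the proof of Lemma \ref{ker} can be used with either
index. For the odd part of $G$ they therefore hold with $K_i$ in place of $p$,
where $i=1$ for odd $q$ and $i=2$ for even $q$. If $|y-e|=o(1/\rho)$ this gives
\[
H(\tau,y)-H(\tau,-y)=2c_i^2\lambda_i+o(K_i)>0 .
\]

Choose maximum points $y(\tau)$ measurably and put
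$v=\int G(\tau,\xi\cdot y(\tau))\,d\tau$. It remains to prove
$\|v\|\le\|v_e\|$. Move $e$ by $o(1/\rho)$ so that it has the direction of
$\int y\lambda\,d\tau$, and let $a(\tau)/\rho$ be the component of $y(\tau)$
orthogonal to $e$. Then
\[
\sup|a|\to0,\qquad\int a\lambda\,d\tau=0,\qquad A^2:=\int|a|^2\lambda\,d\tau\to0 .
\]
With $\sigma_0=\sgn v_e$ and $h=v-v_e$,
\begin{equation}\label{split}
\|v\|-\|v_e\|=\int\sigma_0h\,d\Omega+2\int(\sigma_0v)^-\,d\Omega .
\end{equation}

\step{II} Consider the cap $\theta\le r_0/\rho$, where $r_0$ is a small
constant. Here
\[
\int\limits_{|\tau|>1/\rho}e^{-\rho\tau}k_q(e^\tau,\cos\theta)\,d\tau
=\sum_{j\ge0}C_j^\nu(\cos\theta)\left[\frac{e^{-|\rho-j|/\rho}}{\rho-j}
-\frac{e^{-(\rho+j+2\nu)/\rho}}{\rho+j+2\nu}\right]=O(\rho^{2\nu-1}).
\]
Indeed, \eqref{geg} suffices except for the first fraction with
$|j-\rho|<\rho/2$. There we pair $j=q-l$ with $j=q+1+l$ and use
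$C^\nu_{j+1}-C^\nu_j=O(\rho^{2\nu-2})$, which follows from \eqref{rec}. Thus
$|\tau|>1/\rho$ contributes $O(\rho^\nu)$ to $v_e$. By Lemma \ref{ker}(iii) and
Schwarz's inequality it contributes $O(A\rho^{\nu+1/2})$ to $h$. By the
definition of $k_q$, the range $|\tau|\le1/\rho$ contributes to $v$ or $v_e$ at
most
\[
\rho^\nu\Bigl(C-C^{-1}\int_{-1}^1(t^2+r_0^2)^{-\nu}\,dt\Bigr).
\]
The integral tends to infinity as $r_0\to0$, because $2\nu\ge1$. We can
therefore fix $r_0$ so that, in the cap, $v_e<0$ and
$v\le\rho^\nu(CA\rho^{1/2}-1)$. Then $v^+\le CA^2\rho^{\nu+1}$. The cap has
measure $O(\rho^{-2\nu-1})$, so its contribution to the last integral in
\eqref{split} is $o(A^2)$.

\step{III} Next we evaluate the first integral in \eqref{split}. The function
$\int\sigma_0G(\tau,\xi\cdot y)\,d\Omega$ depends only on $\tau$ and $y\cdot e$.
Differentiate it twice as $y$ moves from $e$ to $y(\tau)$ with speed $1/\rho$.
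Write $\sigma_0=-\chi+\sigma_0(1-\chi)$, where $\chi$ is a fixed smooth function
of $\rho\theta$, supported in the cap and equal to $1$ near $e$. In the first
term the rotation can be transferred to $\chi$, and \eqref{ui} gives $o(p)$. In
the second term Lemma \ref{ker}(iii) applies. The mean of $(b\cdot\omega)^2$ is
$1/(m-1)$ for a unit vector $b\perp e$, so the second derivative is
$-\lambda/(m-1)+o(p)$. The first derivative vanishes at $e$ by symmetry. Hence
\begin{equation}\label{lin}
\int\sigma_0h\,d\Omega=-\frac{A^2}{2(m-1)}+o(A^2).
\end{equation}

\step{IV} Finally, we estimate the last integral in \eqref{split} outside the
cap. The function $f=v_e\sin^\nu\theta$ satisfies
\[
f''+\bigl[(\rho+\nu)^2-\nu(\nu-1)\csc^2\theta\bigr]f=0 .
\]
The logarithmic derivative of $f^2+f'^2/(\rho+\nu)^2$ is thus
$O(\rho^{-1}\csc^2\theta)$. By Lemma \ref{ker} this quantity is $\asymp1$ at
$\theta=\pi/2$, and so it is $\asymp1$ on $[r_0/\rho,\pi-r_0/\rho]$. Since $v_e$
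is regular at $\theta=\pi$ and $r_0$ is small, also $|v_e|\asymp\rho^\nu$ for
$\theta\ge\pi-r_0/\rho$. It follows that, in each interval of length $1/\rho$
outside the cap, the set where $|v_e|\le\epsilon w_\rho$ has length at most
$C\epsilon/\rho$.

Lemma \ref{ker}(iii) and Schwarz's inequality give
$|h|\le CAw_\rho\theta^{-1/2}$ outside the cap. Now $(\sigma_0v)^-$ is at most
$|h|$, and it vanishes where $|v_e|\ge|h|$. Summing over the intervals, the
region $\sin\theta\le b$ contributes at most $CA^2(b+1/\rho)^\nu$.

Where $\sin\theta>b$ put $Y(x)=\int ga\,d\tau$. Then
\begin{gather*}
h=\tfrac\pi2w\re(i\,\omega\cdot Ye^{i\psi})+o(A),\\
v_e=\tfrac\pi2w\cos\psi+o(1),\qquad
\partial_xv_e=-\tfrac\pi2\rho\,w\sin\psi+o(\rho).
\end{gather*}
Only points within $O(A/\rho)$ of a zero of $v_e$ contribute. These zeros have
spacing $\sim\pi/\rho$, and each adds
$\rho^{-1}[\frac\pi2w(\omega\cdot\re Y)^2+o(A^2)]$ to $2\int(\sigma_0v)^-dx$.
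Together with \eqref{lin} this gives
\[
\|v\|-\|v_e\|\le\frac1{2(m-1)}\Bigl(\int|Y|^2W\,dx-A^2\Bigr)+Cb^\nu A^2+o(A^2).
\]
By Lemma \ref{gap} the right side is at most $0$ for small $b$ and large $\rho$.
\qed

\section{The limit problem.}

For each $\rho$ in our sequence let $\eta$ satisfy $N\le V\le1$. We describe the
limit of these measures by the concentration--compactness method of Lions
\cite{Lions}. In limiting expressions $\alpha$ has its limiting value.

Since $N\le1$, the measures $\bar\eta$ are uniformly bounded on unit intervals.
By Lemma \ref{ker}, $V(t)=\|v(t)\|+o(1)$ and $V$ is equicontinuous up to an error
$o(1)$. Along a subsequence, then, $V\to L$ locally uniformly. Also, $\bar\eta$
and $N\,dt$ have a common vague limit $n(t)\,dt$, where $n\le L\le1$. Note that
$L\le Cp*n$.

Choose separated axes $e_1,e_2,\dots$, with convergent frames, as follows. In
the coordinates $y=\pm(e_j+a/\rho+O(\rho^{-2}))$ the measure $\eta$ has, along a
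subsequence, vague limits $d\eta^\pm_{j,t}(a)\,dt$ on $\R\times\R^{m-1}$. At each
stage pick $e_j$ so that the mass of these limits, weighted by $e^{-|t|}$, is at
least half the supremum over axes separated from the earlier ones. Then take a
diagonal subsequence. Let $n_j(t)$ be the total mass of
$\eta^+_{j,t}+\eta^-_{j,t}$. We have $n_0:=n-\sum_{j\ge1}n_j\ge0$. Define
\begin{gather*}
b_j^\pm(t,\omega)=(\pm1)^q\int e^{ia\cdot\omega}\,d\eta^\pm_{j,t}(a),\qquad
f_{j1}=b_j^++b_j^-,\qquad f_{j2}=b_j^+-b_j^-,\\
Z_j=g_+*b_j^++g_-*b_j^-,\qquad
\cL(t)=\int\Bigl(\sum_jw_j^2|Z_j|^2\Bigr)^{1/2}d\Omega .
\end{gather*}
Here the parity of $q$ is fixed, convolutions are in $t$, and $w_j$ and
$Z_j(t,x,\omega)$ are regarded as functions on $\Sigma$ through coordinates about
$\lim e_j$. For $j=0$ take $b_0^\pm=0$ and any axis. We call these data a
{\it configuration}.

\begin{lem}\label{lim}
We have $n\le L\le\cL$.
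\end{lem}

\pf Fix $t$ and $\epsilon>0$. The part of $\eta$ with $|t-s|<\epsilon$ or
$|t-s|>1/\epsilon$ contributes to $\limsup\|v(t)\|$ an amount that tends to $0$
with $\epsilon$. Let $\eta'$ be what remains after deleting this part and the
caps of radius $R/\rho$ about $\pm e_1,\dots,\pm e_I$. Given $\epsilon'>0$, the
choice of axes lets us take $I$ and $R$ so large that, for each fixed $R'$, every
cap of radius $R'/\rho$ eventually has $\eta'$ mass less than $\epsilon'$.

For $|\tau|\ge\epsilon$ the coefficient of $C_l^\nu$ in $G$ is
$O(\rho^{1-\nu}e^{-\epsilon|l-\rho|})$. The mean of
$C_l^\nu(\xi\cdot y)C_l^\nu(\xi\cdot y')$ is $\nu C_l^\nu(y\cdot y')/(l+\nu)$. By
\eqref{geg}, the potential of $\eta'$ has squared $L^2$ norm at most
\[
C_\epsilon\iint\bigl(1+\rho\sin\angle(y,y')\bigr)^{-\nu}d\eta'\,d\eta'+o(1)
\le C_\epsilon(\epsilon'+R'^{-\nu})+o(1),
\]
which can be made as small as we wish.

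By Lemma \ref{ker} the caps contribute $\frac\pi2\re F$, where
$F=\sum_{j\le I}w_jZ_je^{i\psi_j}$, with an error that is small in norm. The
function $\frac\pi2|\re F|-|F|$ of the complex variable $F$ has mean zero on
circles about $0$. On bounded sets it can be uniformly approximated by
combinations of $F^k\bar F^l$ with $k\ne l$. Lemma \ref{osc} and uniform
integrability give $\frac\pi2\|\re F\|-\|F\|\to0$. By the same lemma,
$|F|^2\to\sum_{j\le I}w_j^2|Z_j|^2$ weakly away from the poles. Since the square
root is concave, $\limsup\|F\|\le\cL(t)$. \qed

\medskip
The departure of a configuration from a single uniform ray is measured by
\begin{equation}\label{loss}
\Lambda=\iint\Bigl[\tfrac12\lambda(t-s)(n(t)-n(s))^2
+\sum_{i=1}^2c_i^2\lambda_i(t-s)\Delta_i(t,s)\Bigr]ds\,dt,
\end{equation}
where
$\Delta_i=n(t)n(s)-\sum_j\int f_{ji}(t)\overline{f_{ji}(s)}\,d\omega$. Replacing
$\omega$ by $-\omega$ conjugates $f_{ji}$, so $\Delta_i$ is real. Since
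$|f_{ji}|\le n_j$,
\begin{equation}\label{Pi}
\Delta_i\ge\Pi(t,s):=n(t)n(s)-\sum_{j\ge0}n_j(t)n_j(s)\ge0 .
\end{equation}
We also have
\[
\tfrac12(\Delta_1+\Delta_2)=n(t)n(s)-\sum_{j,\pm}\iint\jmath(a-a')\,
d\eta^\pm_{j,t}(a)\,d\eta^\pm_{j,s}(a').
\]
This controls the mass of all pairs of points that are not close to each other
at a common pole. Fubini's Theorem now gives the following statement.
\begin{itemize}
\item[(C)] If the part of \eqref{loss} with $|t|,|s|\le R$ is small enough, then
on $[-R,R]$ the density $n$ is close in $L^2$ to a constant $\ell$, and all but a
small amount of the mass belongs to one $\eta_j^\pm$ and lies close to one point
$a$. If also $R$ is large, Lemma \ref{ker} shows that
$\limsup\|v(t)-\ell v_y\|$ is small for $|t|\le R/2$ and suitable $y=y(\rho)$.
\end{itemize}
Here any accuracy can be prescribed, uniformly over all configurations.

The next lemma uses only the definitions of $\cL$ and $\Lambda$. It applies, in
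particular, when all the densities of a configuration are multiplied by a cutoff
function of $t$.

\begin{lem}\label{key}
There is $c_0=c_0(m)>0$ such that, if $n$ has compact support,
\[
\int n\cL\,dt\le\int n^2\,dt-c_0\Lambda .
\]
\end{lem}

\pf Let $Y$ be an even probability density on $[-\pi/2,\pi/2]$ that is
nonincreasing in $|x|$. Write $\langle\cdot\rangle_Y$ for integration with
respect to $Y\,dx\,d\omega\,dt$, and put $\tilde Y(z)=\int Y\cosh zx\,dx$. For a
uniform density on $[-b,b]$ we have $\tilde Y(2z)=\tilde Y(z)\cosh bz$. So in
general $\tilde Y(2z)\le\tilde Y(z)\cosh(\pi z/2)$.

The Fourier transform of $K_i(\cdot+ix)$ is $e^{-zx}\hat K_i(z)$, where
\[
\hat K_i(z)=\frac{\sin(\pi\beta_i/2)}{\sin(\pi(\beta_i+iz)/2)},\qquad
\re\hat K_i=|\hat K_i|^2\cosh\frac{\pi z}2 .
\]
Let $E_j=e^{-i\pi\alpha/2}(c_1f_{j1}+ic_2f_{j2})=b_j^++e^{-i\pi\alpha}b_j^-$, so
that $|E_j|\le n_j$. Expand $|Z_j|^2$ and $\re Z_j\bar E_j$ by \eqref{gpm}. The
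terms containing $c_1c_2$ are odd under $(x,\omega)\mapsto(-x,-\omega)$ and
integrate to zero. In the other terms Plancherel's Theorem gives the respective
multipliers $\tilde Y(2z)|\hat K_i|^2$ and $\tilde Y(z)\re\hat K_i$. Hence
\begin{equation}\label{pl}
\sum_j\langle|Z_j|^2\rangle_Y\le\sum_j\langle\re Z_j\bar E_j\rangle_Y
=:\int n^2\,dt-\Lambda_Y .
\end{equation}
We have $\Lambda_W=\Lambda$. For the constant density $U=1/\pi$ we have
$\tilde U\ge\tilde W$, and so $\Lambda_U\le\Lambda$.

\step{I} Suppose $m\le5$. Then $a:=\pi/J(\nu)<\pi/J(2)=2$. For each $l$ use
\begin{equation}\label{amgm}
\sqrt X\le\frac{nw_l}2+\frac X{2nw_l}
\end{equation}
in the definition of $\cL$, and use $w_l\ge1$ in the terms with $j\ne l$.
Multiply by $n_l$, sum over $l\ge0$ and integrate. This gives
\[
\int n\cL\le\frac12\int n^2+\frac12\sum_j\langle|Z_j|^2\rangle_W
+\frac12\iiint(aU-W)\sum_j\Bigl(1-\frac{n_j}n\Bigr)|Z_j|^2\,dx\,d\omega\,dt .
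\]
Here $aU\ge W$. Since $(n_j/n)|Z_j|^2\ge2\re Z_j\bar E_j-nn_j$, the last sum is at
most $Q:=n^2+\sum_j(|Z_j|^2-2\re Z_j\bar E_j)$. By \eqref{pl},
\[
\int n\cL\le\int n^2-\Lambda+\frac a2\langle Q\rangle_U
\le\int n^2-\Bigl(1-\frac a2\Bigr)\Lambda .
\]

\step{II} Suppose $m\ge6$, i.e., $\nu\ge2$. By the triangle inequality,
\[
\Bigl(\sum_jw_j^2|Z_j|^2\Bigr)^{1/2}\le
\Bigl(w_l^2|Z_l|^2+\sum_{j\ne l}w_j|Z_j|^2\Bigr)^{1/2}
+\sum_{j\ne l}(w_j-w_j^{1/2})|Z_j| .
\]
Apply \eqref{amgm} to the first term and proceed as before. Put
$W_1=W(1-\cos^{\nu/2}x)$ and $\lambda_*(\tau)=\int|g_\pm|W_1\,dx$, which is the
same for both signs. We obtain
\[
\int n\cL\le\int n^2-\frac\Lambda2+\iint\lambda_*(t-s)\Pi(t,s)\,ds\,dt .
\]
By \eqref{Pi}, $\Lambda\ge\iint\lambda(t-s)\Pi$. As $\Pi$ is symmetric, it is
enough to prove
\begin{equation}\label{49}
\lambda_*(\tau)+\lambda_*(-\tau)\le0.49\,[\lambda(\tau)+\lambda(-\tau)] .
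\end{equation}

Let $\beta=\frac12-\alpha$, $X=x+\pi/2$ and $\zeta=\tau+iX$. Apart from the
common factor $\pi^{-1}\sin\pi\alpha$,
\begin{align*}
|g(\tau,x)|+|g(-\tau,x)|&=\frac{\cosh\beta\tau}{|\cosh(\zeta/2)|},\\
\re[g(\tau,x)+g(-\tau,x)]&=\re\frac{\cosh\beta\zeta}{\cosh(\zeta/2)}
\ge\frac{\cosh\beta\tau\,\cosh(\tau/2)\cos^2(X/2)}{|\cosh(\zeta/2)|^2}.
\end{align*}
In the inequality we dropped the nonnegative term
$\sinh\beta\tau\,\sin\beta X\,\sinh(\tau/2)\sin(X/2)$ from the numerator and used
$\cos\beta X\ge\cos(X/2)$. Put $\gamma=1/\cosh\tau$ and $y=\sin x$, so that
$|\cosh(\zeta/2)|^2=(1-\gamma y)/(2\gamma)$. Then \eqref{49} will follow from
\begin{equation}\label{num}
\int\frac{W_1\,dx}{\sqrt{1-\gamma y}}\le
0.49\,\frac{\sqrt{1+\gamma}}2\int\frac{1-y}{1-\gamma y}\,W\,dx .
\end{equation}

The even part of $(1-y)/(1-\gamma y)$ is
$(1-\gamma y^2)/(1-\gamma^2y^2)\ge1-\gamma y^2/(1+\gamma)$, and
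$\int y^2W\,dx=1/(\nu+2)\le1/4$. So the right side of \eqref{num} is at least
\[
0.245\,\frac{1+3\gamma/4}{\sqrt{1+\gamma}}\ge0.245\,(1+\gamma/5)
=0.245(1-\gamma)+0.294\,\gamma .
\]
The even part of $(1-\gamma y)^{-1/2}$ is at most $(1-\gamma^2y^2)^{-1/2}$, and by
convexity this is at most $1-\gamma+\gamma\sec x$. The function
$\sqrt{2a+1}\,J(a)$ is increasing, because
\[
-\frac{J'(a)}{J(a)}=\int_0^\infty\frac{e^{-(a+1/2)t}}{2\cosh(t/2)}\,dt\le\frac1{2a+1}.
\]
Therefore, for $\nu\ge2$,
\begin{align*}
\int W_1\,dx&=1-\frac{J(3\nu/2)}{J(\nu)}\le1-\sqrt{2/3}<0.245,\\
\int W_1\sec x\,dx&=\frac{J(\nu-1)-J(3\nu/2-1)}{J(\nu)}\\
&\le\sqrt{\frac{2\nu+1}{2\nu-1}}\left(1-\sqrt{\frac{2\nu-1}{3\nu-1}}\right)
\le\sqrt{5/3}-1<0.294 .
\end{align*}
This proves \eqref{num}. \qed

\begin{lem}\label{ends}
Let $\bar\tau=\int\tau\lambda(\tau)\,d\tau$. For each configuration there are
constants $\ell_\pm$, and sequences $t_\pm\to\pm\infty$, such that
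$L(t_\pm+\cdot)\to\ell_\pm$ locally uniformly and
\[
2c_0\Lambda\le\bar\tau\,(\ell_-^2-\ell_+^2).
\]
\end{lem}

\pf Let $\chi=1$ on $[t_-,t_+]$ and let $\chi$ fall linearly to $0$ on the two
adjacent intervals of length $R$. Multiply all the densities by $\chi$ and denote
the resulting quantities by $\cL^\chi$ and $\Lambda^\chi$. Lemmas \ref{lim} and
\ref{key} give
\begin{equation}\label{cut}
c_0\Lambda^\chi\le\int\chi n\,(\chi\cL-\cL^\chi)\,dt,
\end{equation}
and
\[
|\chi\cL-\cL^\chi|(t)\le C\int p(\tau)|\chi(t)-\chi(t-\tau)|\,d\tau .
\]
The right side of \eqref{cut} is thus bounded independently of $\chi$. By Fatou's
Lemma, $\Lambda<\infty$.

It follows that (C) applies, with ever greater accuracy, to the translates of the
configuration by $t\to\pm\infty$. Choose $t_\pm$ so that the constants in (C)
converge, and call the limits $\ell_\pm$. With $R$ fixed, dominated convergence
lets us replace the integrand of \eqref{cut} near $t_\pm$ by
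\[
\ell_\pm^2\,\chi\Bigl(\chi-\int|g*\chi|\,W\,dx\Bigr)\le
\ell_\pm^2\,\chi\,(\chi-\lambda*\chi).
\]
For a single rising or falling ramp,
$\int\chi(t)(\chi(t)-\chi(t-\tau))\,dt=\pm\tau/2+O(\tau^2/R)$. Use Fatou's Lemma
once more and let $R\to\infty$. \qed

\section{The sharp upper bound.}

\begin{theo}\label{main}
Let $m\ge3$ and $\varepsilon>0$. There is $\rho_1=\rho_1(m,\varepsilon)$ with the
following property. If $u$ is subharmonic in $\R^m$, of order $\rho\ge\rho_1$,
and the distance from $\rho$ to the integers is at least $\varepsilon$, then
$\delta(u)\le\delta(U_\rho)$.
\end{theo}

If the mass were close to a ray at the peak $t=0$, the theorem would follow at
once from Lemma \ref{maxp} and Proposition \ref{local}. Step I shows that this is
so when $\bar\tau=0$. Otherwise, Lemma \ref{ends} allows the mass to leave a ray,
but only if $V$ passes from one level to another. In Step II we start from the
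highest level and find a long interval on which the mass stays near a ray. Step
III applies a maximum principle on that interval.

\pf Suppose the theorem is false. By Lemma \ref{peak} there is a sequence
$\rho\to\infty$, with $\alpha$ converging in $(0,1)$, and measures $\eta$ for
which
\[
N\le\kappa V,\qquad V\le V(0)=1,\qquad\kappa=\kappa(\rho)<1 .
\]
Section 4 applies to arbitrary translates of these measures in $t$.

\step{I} Call $\ell$ a {\it level} if, along some subsequence and for some
$t_\rho$, we have $V(t_\rho+\cdot)\to\ell$ locally uniformly. By diagonal
arguments the set of levels is closed and contains the numbers $\ell_\pm$ of
every configuration. Let $\ell^*$ be the largest level. Pass to a subsequence on
which $V(b+\cdot)\to\ell^*$, where $b=b(\rho)$.

If $\bar\tau=0$ or $\ell^*=0$, Lemma \ref{ends} gives $\Lambda=0$ for the
untranslated measures. By (C) and $V(0)=1$ we have $\|v(0)-v_y\|\to0$ for
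suitable $y$. Proposition \ref{local}, with pole $y$, gives $\int\Phi_0\le1$.
Lemma \ref{maxp} with $F=\kappa$ now yields $1\le\kappa$, a contradiction.

So $\ell^*>0$ and $\bar\tau\ne0$. We treat $\bar\tau>0$. If $\bar\tau<0$, reverse
the direction of $t$ in what follows and replace $\alpha$ by $1-\alpha$.

\step{II} Let $h>0$ be small, put $R=h^{-1/2}$ and define
\[
a=\sup\{t\le b:\ V\le\ell^*-h\ \text{on}\ [t-R,t]\},
\]
with $a=-\infty$ if there is no such $t$. Then $b-a\to\infty$. We claim that,
given $\epsilon>0$, for small $h$ and then for large $\rho$,
\begin{equation}\label{good}
\int\Phi_t\,d\tau\le1\quad\text{and}\quad|\Phi_t-\lambda|\le\epsilon p
\qquad(a\le t\le b).
\end{equation}

Take any $t_\rho\in[a,b]$ and a configuration of the measures translated by
$t_\rho$. By the definition of $a$, each interval $[t-R,t]$ with $t>0$ contains a
point where $L\ge\ell^*-h$. Thus $\ell_+\ge\ell^*-h$, while $\ell_-\le\ell^*$.
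Lemma \ref{ends} gives $\Lambda\le Ch$. The first term in \eqref{loss} then shows
that
\[
\Bigl|\int_k^{k+1}n\,dt-\int_0^1n\,dt\Bigr|\le C\sqrt{h|k|}\qquad(k\in\mathbb Z).
\]
Now $L\le Cp*n$, we have $L\ge\ell^*-h$ somewhere in $[-R,1]$, and $hR\to0$ with
$h$. So $\int_0^1n\,dt$ has a positive lower bound independent of $h$. By (C),
$v(t_\rho)$ is close in norm to $\ell v_y$, with $\ell$ bounded below. Hence
$\int v_y\sgn v(t_\rho)\,d\Omega$ is as near to $1$ as we wish. If \eqref{good}
failed for a sequence $h\to0$ and arbitrarily large $\rho$, a diagonal sequence
would contradict Proposition \ref{local}.

\step{III} Since $\bar\tau>0$ we can fix $0<\gamma<1-\alpha$ with
$\int\lambda e^{-\gamma\tau}d\tau<1$. Fix $\epsilon$ so small that \eqref{good}
implies $\Phi_t\asymp p$ and, for large $\rho$,
\[
(\Phi_t*De^{\gamma\,\cdot})(t)\le e^{\gamma t}\qquad(a\le t\le b).
\]
Choose a smooth function $\varphi$ with $-h/2\le\varphi\le1$ such that
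$\varphi=1$ on $(-\infty,-R]$, $\varphi=-h/2$ on $[1-R,-1]$, $\varphi\le0$ on
$[-1,0]$ and $\varphi=0$ on $[0,\infty)$. We have
$\Phi_t(\tau)\asymp e^{-\alpha\tau}$ for $\tau\ge0$. Therefore, for $s\ge0$,
\[
(\Phi_t*D\varphi)(s)\le e^{-\alpha s}\bigl(-ch+Ce^{-\alpha R}+O(1/\rho)\bigr)\le0,
\]
provided $h$ is small and $\rho$ is large. Put
\[
F(t)=\ell^*-h/2+e^{\gamma(t-b)}+\varphi(t-a),
\]
omitting the last term if $a=-\infty$. Then $F\ge0$, and $V\le F$ outside
$[a,b]$. Since $V(b+\cdot)\to\ell^*$, the finite number $M=\sup(V-F)$ is positive
for large $\rho$. We have $N\le\kappa(F+M)$. For $a\le t\le b$, Lemma \ref{maxp}
and the estimates above give
\[
V(t)\le\kappa\,(F(t)+M)\le F(t)+\kappa M .
\]
Thus $M\le\kappa M$, which is impossible. \qed

\begin{cor}\label{asym}
The relations \eqref{const} hold as $\rho\to\infty$ through nonintegral values.
\end{cor}

\pf We have $N(1,U_\rho)=2\nu/(\rho(\rho+2\nu))$. Since $\|v_e\|\to1$ and
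$\int v_e\,d\Omega\to0$,
\[
T(1,U_\rho)\sim\frac{2^{1-\nu}\rho^{\nu-1}}{\Gamma(\nu)\sin\pi\alpha}\,
\frac{J(\nu)}{J(2\nu)} .
\]
This gives the second relation. For the first, by Theorem \ref{main} we need only
consider sequences on which $\alpha\to0$ or $\alpha\to1$. Lemmas
\ref{ker}--\ref{maxp} give
\[
1\le\kappa\int\Phi_0\,d\tau\le\kappa\Bigl(\iint|g|\,W\,dx\,d\tau+o(1)\Bigr).
\]
The ratio $|g|/p$ does not depend on $\alpha$, is at most $C/\theta$, and tends to
$1$ as $|\tau|\to\infty$. The mass of $p$ on any bounded interval tends to $0$. So
the double integral tends to $1$ and $\liminf\kappa\ge1$. \qed

\section{Mass on a subspace.}

As in the plane \cite{EFH}, a lower bound for the deficiency comes from harmonics
that are positive on the support of the mass.

\begin{theo}\label{sub}
Let $S$ be a linear subspace of $\R^m$ with $1\le\dim S\le m-1$. If $u$ is
subharmonic of finite order $\rho>2$ and its Riesz mass lies on $S$, then
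$\delta(u)\ge A$, where $A>0$ depends only on $m$ and the integer part of $\rho$.
For each $0<\rho\le2$ there is such a function of order $\rho$ with
$\delta(u)=0$.
\end{theo}

\pf We may assume $S\subset\{z_m=0\}$. Write $N$ and $T$ for $N(r,u)$ and
$T(r,u)$. Suppose first that $\int|z|^{-2}d\mu<\infty$. Then \eqref{rep} holds
with $k_1$ in place of $k_q$ and with another polynomial. The modulus of the
integral has mean $O(r^2)$. So the polynomial has degree $\rho$ and
$\delta(u)=1$.

Now suppose $\int|z|^{-2}d\mu=\infty$. For even $j$ the spherical harmonic
$Y_j(\xi)=C_j^\nu(\xi_m)/C_j^\nu(0)$ equals $1$ on $S\cap\Sigma$. Let $I_j$ be the
mean of $u(r\xi)Y_j(\xi)$. Then $|I_j|\le2T\max|Y_j|$. Put $s=r/|z|$ and let $j$ be
the least even integer greater than $q$. Expanding $k_q$ in \eqref{rep} gives
\begin{align*}
N&=\int_{s>1}(1-s^{-2\nu})\,d\mu,\\
I_2&=\frac\nu{\nu+2}\int_{s>1}(s^2-s^{-2-2\nu})\,d\mu+O(r^2),\\
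-I_j&\ge\frac\nu{\nu+j}\int_{s>1}s^{-j-2\nu}\,d\mu .
\end{align*}
The second formula shows that $I_2/r^2\to\infty$, so $r^2=o(T)$. By the third there
is $s_0=s_0(m,q)>1$ such that the range $1<s\le s_0$ contributes at most $T/2$ to
$N$. With $s=e^\tau$, the ratio of the integrands of $I_2$ and $N$ is
\[
\frac{\nu\sinh((\nu+2)\tau)}{(\nu+2)\sinh\nu\tau},
\]
which increases strictly from $1$. Let $1+b$ be its value at $s_0$. Since
$Y_2=1-m\xi_m^2$, the difference $I_2-N$ is at most $m$ times the mean of $u^-$.
Hence
\[
b\,(N-T/2)\le I_2-N+o(T)\le m(T-N)+o(T),
\]
and $\delta(u)\ge b/(2m+2b)$.

For $0<\rho\le2$ take $e\in S$, let $R_i\to\infty$ rapidly, put
$a_i=R_i^\rho/\log R_i$ and define
\[
u(r\xi)=\sum_ia_i\bigl[k_0(r/R_i,\xi\cdot e)+k_0(r/R_i,-\xi\cdot e)\bigr].
\]
The modulus of the $i$th bracket has mean at most $C\min(1,r^2/R_i^2)$, so
$T(r,u)=O(r^\rho)$. Also $N(2R_k,u)\ge a_k$, so the order is $\rho$. On the sphere
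$r=kR_k$, with $k\ge3$, the first $k$ brackets are at least $1$. The remaining
terms have sum $O(k^2R_k^2\sum_{i>k}1/\log R_i)$, which tends to $0$ if the $R_i$
grow fast enough. Thus $u>0$ on these spheres for large $k$. There $N=T$, and so
$\delta(u)=0$. \qed

\end{document}
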